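\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Symm}{Symm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\codim}{codim}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[A short proof of Gow's dimension bound]
{A short proof of Gow's dimension bound\\ for subspaces of bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a subspace $\M$ of bilinear forms on an $n$-dimensional vector space
over a field $K$. Suppose that its non-zero elements take $r$ different ranks,
the largest being $m$, and that $|K|\geq m+1$. Gow proved that $\dim\M\leq rn$
if $m\leq\lceil n/2\rceil$. We give a self-contained proof that consists of one
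determinant, one dimension count and one induction, and in which alternating
forms need no separate treatment. The same count shows that
$\dim\M\leq r\max(n,2m-r)$ for every $m$, so that Gow's bound holds in the wider
range $m\leq (n+r)/2$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Throughout, $V$ is a vector space of finite dimension $n$ over a field
$K$, and $V^*$ is its dual. We write $\Bil(V)$ for the space of bilinear forms on
$V$, and $\Alt(V)$ and $\Symm(V)$ for its subspaces of alternating and symmetric
forms. A form $f$ has a left radical $\rad_L f$ and a right radical $\rad_R f$,
each of dimension $n-\rank f$.

\begin{definition}
For a subspace $\M$ of $\Bil(V)$, put
\[
\rank(\M)=\{\rank f: f\in\M,\ f\neq 0\}.
\]
We call $|\rank(\M)|$ the \emph{number of ranks} of $\M$ and, when $\M\neq0$, we
call the greatest member of $\rank(\M)$ the \emph{largest rank} of $\M$.
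\end{definition}

Suppose that $\M$ has $r$ ranks and largest rank $m$, and that $|K|\geq m+1$. The
main theorem of Gow's paper \cite[Theorem 18]{G2} asserts that
\[
\dim\M\leq rn\quad\text{whenever}\quad m\leq\lceil n/2\rceil.
\]
Our purpose is to give a simpler proof of this result. See Theorem~\ref{main}.
The case $r=1$ goes back to Beasley and Laffey \cite{BL}; for its history we rely
on \cite{G1}, where that case is proved over finite fields with no restriction of
$m$ in terms of $n$.

In the language of matrices, the proof runs as follows. Pick any position at
which some matrix of $\M$ has a non-zero entry. Requiring the row through that
position to vanish imposes at most $n$ linear conditions, and the same is true of
the column. If neither requirement removes all the matrices of rank $m$, then the
two together do remove them, and together they impose at most $2m-1\leq n$
conditions. So the largest rank can always be removed at a cost of at most $n$
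dimensions.

The closest earlier argument is Gow's own, and we take from it both the plan of
removing the largest rank and the count that produces $2m-1$. In \cite{G2} this
count is made at a diagonal position, that is, at a vector $u$ with
$g(u,u)\neq0$ for some $g\in\M$ (Theorem 16 there). No such vector exists when
$\M\leq\Alt(V)$. Gow therefore calls on a second count for alternating forms and
on a second induction, with its own cases and its own bound (Lemma 15 and
Theorems 10 and 12 there). Both inductions pass to smaller vector spaces, where
the restriction on $m$ has to be checked again.

What we add is the observation that the two arguments of the form can be chosen
independently, so that any position will serve. The whole alternating branch then
disappears, and the remaining induction needs no change of vector space. The
proof also covers alternating subspaces with $n=2m-1$, which lie outside the
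hypothesis $m\leq\lfloor n/2\rfloor$ of the theorem that \cite{G2} invokes for
them.

Gow asks whether the restriction on $m$ can be weakened. Our count gives a
partial answer: if $|K|\geq m+1$, then
\[
\dim\M\leq r\max(n,2m-r).
\]
See Theorem~\ref{general}, which appears to be new for $r\geq2$. We do not decide
whether $\dim\M\leq rn$ holds for all $m$. In the last section we read off Gow's
companion bounds for alternating and symmetric forms. The proof of the main
theorem uses only Lemmas~\ref{flanders} and~\ref{count}, both proved in full
below.

\section{Basic lemmas on forms of largest rank}

\noindent In this section $\M$ is a non-zero subspace of $\Bil(V)$ with largest
rank $m$, and $|K|\geq m+1$. The first lemma is due to Flanders \cite{F}; see
also \cite[Lemma 2.3]{dSP} and \cite[Theorem 1]{G2}. We include the standard
proof.

\begin{lemma}\label{flanders}
If $f\in\M$ has rank $m$, $u\in\rad_L f$ and $v\in\rad_R f$, then $g(u,v)=0$ for
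every $g\in\M$.
\end{lemma}

\begin{proof}
Choose vectors with $f(x_i,y_j)=\delta_{ij}$ for $1\leq i,j\leq m$, put $x_0=u$
and $y_0=v$, and consider
\[
p(t)=\det\bigl(tf(x_i,y_j)+g(x_i,y_j)\bigr)_{0\leq i,j\leq m}.
\]
The variable $t$ occurs only in the last $m$ diagonal entries. Hence $p$ has
degree at most $m$, and its coefficient of $t^m$ is $g(u,v)$. For every $t\in K$
the form $tf+g$ has rank at most $m$, so $p(t)=0$. As $|K|>m$, the polynomial $p$
is zero.
\end{proof}

Since $\M\neq0$, we can fix vectors $u$ and $v$ such that $g(u,v)\neq0$ for some
$g\in\M$. Put
\[
L=\{g\in\M: u\in\rad_L g\},\qquad R=\{g\in\M: v\in\rad_R g\}.
\]
These are the kernels of the linear maps $g\mapsto g(u,\cdot)$ and
$g\mapsto g(\cdot,v)$ from $\M$ to $V^*$. Thus, with codimensions always taken
in $\M$,
\begin{equation}\label{trivial}
\codim L\leq n,\qquad \codim R\leq n.
\end{equation}

The next lemma is our replacement for Theorems 10 and 16 of \cite{G2}. Its
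estimate $\codim L\leq m$ is Lemma 2 of that paper, and an intersection of the
type $L\cap R$ occurs, for another purpose, in Lemma 5 there.

\begin{lemma}\label{count}
The subspace $L\cap R$ contains no form of rank $m$. If $L$ and $R$ each contain
a form of rank $m$, then $\codim(L\cap R)\leq 2m-1$.
\end{lemma}

\begin{proof}
The first assertion is immediate from Lemma~\ref{flanders} and the choice of $u$
and $v$. Suppose that $f\in L$ has rank $m$. By Lemma~\ref{flanders}, the
functionals $g(u,\cdot)$, for $g\in\M$, all lie in the annihilator of $\rad_R f$,
which has dimension $m$. Hence $\codim L\leq m$, and likewise $\codim R\leq m$.
Both $L$ and $R$ lie in the hyperplane $\{g\in\M: g(u,v)=0\}$, and so
\[
\codim(L\cap R)=\codim L+\codim R-\codim(L+R)\leq m+m-1.\qedhere
\]
\end{proof}

\section{Dimension bounds for general bilinear forms}

\noindent Gow's theorem now follows at once.

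\begin{theorem}\label{main}
Let $\M$ be a non-zero subspace of $\Bil(V)$ with $r$ ranks and largest rank
$m$. If $m\leq\lceil n/2\rceil$ and $|K|\geq m+1$, then $\dim\M\leq rn$.
\end{theorem}

\begin{proof}
We use induction on $r$. The hypothesis on $m$ says that $2m-1\leq n$. By
\eqref{trivial} and Lemma~\ref{count}, one of $L$, $R$ and $L\cap R$ therefore
has codimension at most $n$ and contains no form of rank $m$. Call it $\N$.
Either $\N=0$, or $\N$ satisfies the hypotheses and has at most $r-1$ ranks.
Hence $\dim\M\leq n+\dim\N\leq n+(r-1)n=rn$.
\end{proof}

The bound is attained by the matrices whose non-zero entries are confined to the
first $r$ columns. The hypothesis on $K$ cannot be relaxed to $|K|\geq m$, since
Beasley \cite{B} found a four-dimensional space of $3\times3$ matrices over
$\mathbb{F}_2$ whose non-zero elements all have rank $2$.

To allow larger values of $m$, we use a fact that was not needed above: passing
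to $L\cap R$ also reduces the size of the matrices.

\begin{theorem}\label{general}
Let $\M$ be a non-zero subspace of $\Bil(V)$ with $r$ ranks and largest rank
$m$. If $|K|\geq m+1$, then
\[
\dim\M\leq r\max(n,2m-r).
\]
In particular, $\dim\M\leq rn$ whenever $m\leq(n+r)/2$.
\end{theorem}

\begin{proof}
We use induction on $r$, for all $n$ at once. Note that $r\leq m$, and that in
this range the proposed bound $\max(rn,\,r(2m-r))$ is non-decreasing in both $m$
and $r$. We may therefore apply it, with $m-1$ and $r-1$ in place of $m$ and $r$,
to any subspace of $\M$ that contains no form of rank $m$. Put $c=\max(n,2m-r)$.

If $L$ or $R$ contains no form of rank $m$, then \eqref{trivial} gives
\[
\dim\M\leq n+(r-1)\max(n,2m-r-1)\leq rc.
\]
Otherwise, represent the forms by matrices, using a basis that begins with $u$
for the first argument and a basis that begins with $v$ for the second. The
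matrices of $L\cap R$ have zero first row and zero first column. Deleting these
leaves a space of $(n-1)\times(n-1)$ matrices with the same dimension and the
same ranks. By Lemma~\ref{count} and induction,
\[
\dim\M\leq 2m-1+(r-1)(c-1)=(2m-r)+(r-1)c\leq rc.\qedhere
\]
\end{proof}

For $r=1$ this is the constant rank bound $\max(n,2m-1)$ of
\cite[Theorem 17]{G2}.

\section{Dimension bounds for alternating and symmetric forms}

\noindent We end by deducing Theorems 12 and 7 of \cite{G2} from
Lemma~\ref{count}. For alternating or symmetric forms the two radicals agree.
Hence $L$ may be regarded as a space of forms of the same kind on
$V/\langle u\rangle$, and $R$ as one on $V/\langle v\rangle$, with no change of
ranks.

\begin{theorem}\label{alternating}
Let $\M$ be a non-zero subspace of $\Alt(V)$ with $r$ ranks and largest rank
$m$. If $m\leq\lfloor n/2\rfloor$ and $|K|\geq m+1$, then
\[
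\dim\M\leq (n-1)+\cdots+(n-r)=rn-\frac{r(r+1)}{2}.
\]
\end{theorem}

\begin{proof}
Every $g(u,\cdot)$ vanishes at $u$ and every $g(\cdot,v)$ vanishes at $v$, so $L$
and $R$ have codimension at most $n-1$. Also $2m-1\leq n-1$. By
Lemma~\ref{count}, one of $L$, $R$ and $L\cap R$ has codimension at most $n-1$
and contains no form of rank $m$. It is a space of alternating forms in dimension
$n-1$ with at most $r-1$ ranks, none exceeding $m-1\leq\lfloor(n-1)/2\rfloor$. By
induction on $r$, its dimension is at most $(n-2)+\cdots+(n-r)$.
\end{proof}

For symmetric forms one can take $v=u$, and the argument is then Gow's.

\begin{theorem}\label{symmetric}
Let $\M$ be a non-zero subspace of $\Symm(V)$ with $r$ ranks. If
$\operatorname{char}K\neq2$ and $|K|\geq n$, then
\[
\dim\M\leq n+\cdots+(n-r+1)=rn-\frac{r(r-1)}{2}.
\]
\end{theorem}

\begin{proof}
As $\operatorname{char}K\neq2$, there are $u\in V$ and $g\in\M$ with
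$g(u,u)\neq0$. Taking $v=u$ gives $L=R$. This subspace contains no form of the
largest rank $m$: for $m<n$ this follows from Lemma~\ref{count}, and for $m=n$ it
holds because the forms in $L$ are degenerate. Thus $L$ is a space of symmetric
forms in dimension $n-1$ with at most $r-1$ ranks. Induction on $r$ gives
$\dim L\leq(n-1)+\cdots+(n-r+1)$, and $\codim L\leq n$ completes the proof.
\end{proof}

\end{document}
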